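\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Singular mean field equations]{A short proof of non-degeneracy and uniqueness for singular mean field equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bartolucci, Jevnikar and Lin on non-degeneracy and uniqueness for mean field equations with general singular data on non-smooth domains, including the critical value of the parameter. Both assertions follow from a single computation, based on a weighted Sobolev inequality and on the Cauchy--Schwarz inequality.
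\end{abstract}

\maketitle

\section{Introduction}

This note deals with the mean field equation
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\Delta u+\rho\,\dfrac{h(x)e^u}{\int_\Om h(x)e^u\,dx}=0 & \mbox{in }\Om,\vspace{0.2cm}\\
u=0 & \mbox{on }\p\Om,
\end{array}\right.
\end{equation}
where $\rho>0$, $\Om\subset\R^2$ is a bounded simply-connected domain, and the weight $h$ may vanish or be unbounded. If $G_p$ denotes the Dirichlet Green function of $-\Delta$ with pole $p$, the model weight is
\begin{equation}\label{model}
h=\exp\Big(-4\pi\sum_{j=1}^N\alpha_jG_{p_j}\Big),\qquad \alpha_j>-1 .
\end{equation}
The distinct points $p_j\in\Om$ represent fixed vortices in the statistical mechanics of Euler flows, or conical points in the prescribed curvature problem. See \cite{clmp,troy} for background.

\medskip

For $h\equiv1$, non-degeneracy and uniqueness are due to Suzuki \cite{suz} when $\rho<8\pi$, and to Chang, Chen and Lin \cite{ccl} when $\rho=8\pi$. Positive $\alpha_j$ were treated in \cite{bl}, and one negative $\alpha_j$ was allowed in \cite{wz}. Bartolucci, Jevnikar and Lin \cite{bjl} then settled the case of general singular data. Their proof combines a singular Alexandrov--Bol inequality and its equality case \cite{bc} with nodal domains, rearrangements and a radial comparison. Uniqueness is deduced from non-degeneracy by a priori estimates and continuation. A second route, which gives uniqueness on smooth domains, goes through the sphere covering inequality and its equal mass variant \cite{gm1,gm2,bgjm}. Gui, Hang and Moradifam \cite{ghm} later proved inequalities of this type, in the smooth setting, without rearrangements. Our purpose is to obtain the whole theorem of \cite{bjl} by one direct argument.

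\medskip

We first describe the domains and the weights.

\begin{df}\label{def}
A bounded simply-connected domain $\Om\subset\R^2$ is \emph{admissible} if it satisfies the exterior cone condition: each $x_0\in\p\Om$ is the vertex of a closed circular sector, of positive radius and opening, which meets $\ov\Om$ only at $x_0$.
\end{df}

The regular domains of \cite{ccl,bjl} are piecewise $C^2$ with inner angles in $(0,2\pi)$, so they are admissible. As in \cite{bjl}, we take
\begin{equation}\label{h}
h=e^H,\qquad H(x)=H_0(x)+\int_\Om G_x\,d\mu_+-\int_\Om G_x\,d\mu_- ,
\end{equation}
where $H_0\in C^0(\ov\Om)$ is harmonic and $\mu_\pm$ are finite, non-negative, mutually orthogonal measures with compact support in $\Om$. We set
$$
\alpha=\frac{\mu_+(\Om)}{4\pi},\qquad M=8\pi(1-\alpha),
$$
and we always assume $\alpha<1$. To a weak solution $u\in H^1_0(\Om)$ of \eqref{eq} we associate a probability measure $m$ and its mean,
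\begin{equation}\label{m}
f=\frac{he^u}{\int_\Om he^u\,dx},\qquad dm=f\,dx,\qquad \langle\phi\rangle=\int_\Om\phi\,dm .
\end{equation}
The linearized eigenvalue problem at $u$ reads
\begin{equation}\label{lin}
-\Delta\phi-\rho f\,(\phi-\langle\phi\rangle)=\hat\nu\,\rho f\,(\phi-\langle\phi\rangle),\qquad \phi\in H^1_0(\Om).
\end{equation}

\begin{rem}\label{reg}
We need only the following standard regularity facts. The function $H$ is integrable, and it is bounded near $\p\Om$. If $\alpha=0$ then $h$ is bounded. Otherwise Jensen's inequality gives, as in \cite{bm},
$$
h(x)^q\le C\int_\Om|x-y|^{-2q\alpha}\,d\mu_+(y),
$$
so that $h\in L^q(\Om)$ for $1<q<1/\alpha$. By Trudinger's inequality $e^u$ lies in every $L^s(\Om)$, $s<\infty$. Hence $f\in L^q(\Om)$ for some $q>1$, and $H^1_0(\Om)$ embeds compactly in $L^2(m)$. On an admissible domain, an $H^1_0$ function whose Laplacian is in some $L^q$, $q>1$, is continuous on $\ov\Om$ and vanishes on $\p\Om$ \cite[Theorems 8.15, 8.22, 8.27]{gt}. This applies to $u$ and to the solutions of \eqref{lin}. In particular, $f$ is positive a.e.\ and has a positive lower bound near $\p\Om$.
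\end{rem}

We prove the theorem of \cite{bjl} in the following slightly stronger form.

\begin{thm}\label{thm}
Let $\Om$ be admissible, let $h$ be as in \eqref{h} with $\alpha<1$, and let $0<\rho\le8\pi(1-\alpha)$. Then \eqref{eq} has at most one weak solution in $H^1_0(\Om)$. At this solution, the first eigenvalue of \eqref{lin} satisfies
$$
\hat\nu_1>\frac{8\pi(1-\alpha)}{\rho}-1\ge0 .
$$
\end{thm}

\begin{cor}
The same conclusions hold for the weight \eqref{model}, provided that $\alpha=\sum_{\alpha_j<0}|\alpha_j|<1$ and $0<\rho\le8\pi(1-\alpha)$.
\end{cor}

The proof starts from the observation that an eigenfunction of \eqref{lin} and a difference of two solutions of \eqref{eq} both satisfy an equation $-\Delta\phi=\lambda f\,k(\phi)$ whose right-hand side has zero integral. Thus $\phi$ behaves as if $\p\Om$ were collapsed to a point of a closed surface, and all its level sets can be treated alike, whatever their sign or topology. A Sobolev inequality for the variance bounds their length from below, and the Cauchy--Schwarz inequality then gives $\lambda\ge M$. This already proves uniqueness and non-degeneracy for $\rho<M$. If $\lambda=M$, a function of $\phi$ is harmonic near $\p\Om$, and Schwarz reflection leads to a contradiction with the exterior cone condition.

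No rearrangement, nodal domain theorem, radial comparison, a priori estimate or continuation argument is needed. The Alexandrov--Bol inequality is used only for smooth data on smooth Jordan domains, without its equality case, and we include its proof.

\medskip

Several ideas are borrowed. Lemma \ref{bol} is classical, and its proof follows Carleman \cite{car}, Bandle \cite{band} and Suzuki \cite{suz}; see also \cite[Section 3]{ghm}. The passage from isoperimetric to Sobolev inequalities goes back to Federer, Fleming and Maz'ya, see \cite{maz}. That the mass bound takes care of sets with holes was noticed in \cite{ccl}. Integrating an isoperimetric inequality over the whole range of a solution is the method of Lin and Lucia \cite{ll} and Lucia \cite{lucia} for smooth closed surfaces and Neumann problems. Steps 1 and 2 of Proposition \ref{key} adapt it to weak solutions of the Dirichlet problem, and in the exponential case they are also close to \cite[Section 2]{ghm}. Finally, equality in the Cauchy--Schwarz inequality is exploited near the boundary in \cite{ccl,bjl} as well, there through the Hopf lemma and a separate study of the corners.

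\medskip

Section \ref{sec2} contains the Sobolev inequality and the lower bound for $\lambda$. Theorem \ref{thm} is deduced from it in section \ref{sec3}.

\section{Level set analysis for Liouville-type problems}\label{sec2}

We begin with the smooth Alexandrov--Bol inequality.

\begin{lem}\label{bol}
Let $\omega$ be the interior of a smooth Jordan curve. Let $w,g\in C^\infty(\ov\omega)$ satisfy $g\ge0$ and $-\Delta w\le e^w+g$, and put $A=\int_\omega e^w\,dx$, $\Gamma=\int_\omega g\,dx$. Then
$$
\Big(\int_{\p\omega}e^{w/2}\,d\sigma\Big)^2\ge\frac12\,A\,(8\pi-2\Gamma-A).
$$
\end{lem}

\begin{proof}
We first recall Carleman's inequality: if $v\in C^\infty(\ov\omega)$ is subharmonic, then
\begin{equation}\label{car}
\Big(\int_{\p\omega}e^{v/2}\,d\sigma\Big)^2\ge4\pi\int_\omega e^v\,dx .
\end{equation}
Indeed, by the maximum principle we may take $v$ harmonic, and by a conformal change of variable we may take $\omega$ to be the unit disk. Then $e^{v/4}=|\sum c_nz^n|$ for some power series, and
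$$
4\pi\int_\omega e^v\,dx=4\pi^2\sum_{n\ge0}\frac{1}{n+1}\Big|\sum_{j=0}^nc_jc_{n-j}\Big|^2\le\Big(2\pi\sum_{n\ge0}|c_n|^2\Big)^2=\Big(\int_{\p\omega}e^{v/2}\,d\sigma\Big)^2 .
$$

Now let $-\Delta\eta=e^w+g$ in $\omega$, $\eta=0$ on $\p\omega$, and set $A(t)=\int_{\{\eta>t\}}e^w\,dx$. If $t>0$ is a regular value of $\eta$, the components of $\{\eta>t\}$ are smooth Jordan domains, by the minimum principle. We apply \eqref{car} on each of them to the subharmonic function $w-\eta+t$ and obtain
\begin{align*}
4\pi\int_{\{\eta>t\}}e^{w-\eta+t}\,dx&\le\Big(\int_{\{\eta=t\}}e^{w/2}\,d\sigma\Big)^2\\
&\le\int_{\{\eta=t\}}\frac{e^w}{|\nabla\eta|}\,d\sigma\int_{\{\eta=t\}}|\nabla\eta|\,d\sigma\le-A'(t)\,\big(A(t)+\Gamma\big).
\end{align*}
By Sard's theorem this holds for a.e.\ $t>0$. Since $\frac12A(t)^2+\Gamma A(t)$ is non-increasing, integration in $t$ gives
$$
4\pi A-4\pi\int_\omega e^{w-\eta}\,dx\le\frac12A^2+\Gamma A .
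$$
The lemma follows from this and \eqref{car} with $v=w-\eta$.
\end{proof}

In the next two propositions the hypotheses of Theorem \ref{thm} are in force, $u$ is a weak solution of \eqref{eq}, and $f$, $m$ are given by \eqref{m}. We turn Lemma \ref{bol} into a functional inequality, a form which is stable under smoothing of the weight.

\begin{pro}\label{sob}
For every $\psi\in H^1_0(\Om)+\R$,
\begin{equation}\label{sobineq}
\Big(\int_\Om\sqrt f\,|\nabla\psi|\,dx\Big)^2\ge\frac M2\int_\Om(\psi-\langle\psi\rangle)^2\,dm .
\end{equation}
\end{pro}

\begin{proof}
Constants affect neither side, so by density we may assume $\psi\in C_c^\infty(\Om)$. Fix a simply-connected domain $\Om'\Subset\Om$ containing the support of $\psi$. The function $w=\log(\rho f)$ satisfies $-\Delta w\le e^w+\mu_+$ in the sense of distributions. Let $w_\e=j_\e*w$, where $j_\e$ is a standard mollifier. On $\Om'$ we have, for small $\e$,
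$$
-\Delta w_\e\le e^{w_\e}+g_\e,\qquad g_\e=j_\e*\mu_++\big(j_\e*e^w-e^{w_\e}\big).
$$
Jensen's inequality gives $e^{w_\e}\le j_\e*e^w$. Hence $g_\e\ge0$, and $e^{w_\e}$ is bounded in $L^q(\Om')$. As $e^{w_\e}\to e^w$ a.e., the convergence also holds in $L^1(\Om')$. Therefore
$$
M_\e:=8\pi-2\int_{\Om'}g_\e\,dx\ge M-o(1),\qquad \rho_\e:=\int_{\Om'}e^{w_\e}\,dx\to\int_{\Om'}e^w\,dx<\rho\le M,
$$
so that $\rho_\e\le M_\e$ for small $\e$.

Consider the seminorm $[\xi]=\min_{c\in\R}\|\xi-c\|_{L^2(\Om',\,e^{w_\e}dx)}$. If $\omega\Subset\Om'$ is a smooth Jordan domain and $A=\int_\omega e^{w_\e}dx$, Lemma \ref{bol} yields
$$
\Big(\int_{\p\omega}e^{w_\e/2}\,d\sigma\Big)^2\ge\frac12A(M_\e-A)\ge\frac{M_\e}2\,A\Big(1-\frac A{\rho_\e}\Big)=\frac{M_\e}2\,[\mathbf 1_\omega]^2 .
$$
For a regular value $t\ne0$, the set $\{\psi=t\}$ consists of finitely many disjoint smooth Jordan curves $\p\omega_i$, and $\omega_i\Subset\Om'$ because $\Om'$ is simply-connected. Comparing jumps across these curves, we see that $\mathbf 1_{\{\psi>t\}}$ differs a.e.\ by a constant from a sum $\sum_i\pm\mathbf 1_{\omega_i}$. By the triangle inequality,
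$$
\int_{\{\psi=t\}}e^{w_\e/2}\,d\sigma\ge\sqrt{M_\e/2}\;[\mathbf 1_{\{\psi>t\}}].
$$
Since $\psi=\min\psi+\int_{\min\psi}^{\max\psi}\mathbf 1_{\{\psi>t\}}\,dt$, the co-area formula and Minkowski's inequality give
$$
\int_{\Om'}e^{w_\e/2}|\nabla\psi|\,dx\ge\sqrt{M_\e/2}\;[\psi].
$$
Letting $\e\to0$ and then $\Om'\uparrow\Om$, and recalling that $e^w=\rho f$, we obtain \eqref{sobineq}.
\end{proof}

The next statement covers the linearized and the nonlinear problem at once.

\begin{pro}\label{key}
Let $c\in\R$, $\lambda>0$, and let either $k(t)=t-c$ or $k(t)=e^{t-c}-1$. Suppose that $\phi\in H^1_0(\Om)\cap C^0(\ov\Om)$, $\phi\not\equiv0$, is a weak solution of
\begin{equation}\label{eqphi}
-\Delta\phi=\lambda f\,k(\phi)\ \mbox{ in }\Om,\qquad \phi=0\ \mbox{ on }\p\Om,\qquad\int_\Om k(\phi)\,dm=0 .
\end{equation}
Then $\lambda>M$.
\end{pro}

\begin{proof}
Let $J=(\min\phi,\max\phi)$ and, with the convention $\sgn0=0$, define
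$$
a(t)=m(\{\phi>t\}),\qquad I(t)=\sqrt{\tfrac M2\,a(t)(1-a(t))},
$$
$$
b(t)=\frac12\int_\Om\sgn(\phi-t)\,k(\phi)\,dm .
$$
Since $k(\phi)$ has zero mean, $b(t)=\int_{\{\phi>t\}}k(\phi)\,dm$ for all but countably many $t$. For the same reason,
$$
4b(t)=\iint\big(\sgn(\phi(x)-t)-\sgn(\phi(y)-t)\big)\big(k(\phi(x))-k(\phi(y))\big)\,dm(x)\,dm(y).
$$
As $k$ is strictly increasing, $b(t)>0$ unless $\sgn(\phi-t)$ is a.e.\ constant. So $b$ is positive on $J$, and also at an endpoint of $J$ whose level set has positive measure. Thus $b(\phi)>0$ a.e.\ in $\Om$. Clearly $I>0$ on $J$.

\medskip

\textbf{Step 1: flux and length of the level sets.} Let $\chi$ be continuous, and test \eqref{eqphi} with $\int_0^\phi\chi(t)\,dt$. On the right-hand side the zero mean condition lets us replace the lower limit $0$ by $\min\phi$. Fubini's theorem then gives
\begin{equation}\label{flux}
\int_\Om\chi(\phi)|\nabla\phi|^2\,dx=\lambda\int_J\chi\,b\,dt .
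\end{equation}
This identifies the image of the measure $|\nabla\phi|^2dx$ under $\phi$, so it holds for all Borel $\chi\ge0$. In particular $\nabla\phi=0$ a.e.\ on the preimage of a null set. The image of the finite measure $\sqrt f\,|\nabla\phi|\,dx$ therefore has a density $\ell\in L^1(J)$:
\begin{equation}\label{len}
\int_\Om\chi(\phi)\sqrt f\,|\nabla\phi|\,dx=\int_J\chi\,\ell\,dt .
\end{equation}
For $t\in J$ and small $\e>0$, let $\psi_\e=\min\{(\phi-t)^+/\e,\,1\}\in H^1_0(\Om)+\R$. Then
\begin{equation}\label{trunc}
\int_\Om\sqrt f\,|\nabla\psi_\e|\,dx=\frac1\e\int_t^{t+\e}\ell(s)\,ds,\qquad \psi_\e\to\mathbf 1_{\{\phi>t\}}\ \mbox{ boundedly as }\e\to0 .
\end{equation}
Applying \eqref{sobineq} to $\psi_\e$, we conclude that $\ell\ge I$ a.e.\ in $J$.

\medskip

\textbf{Step 2: $\lambda\ge M$.} Put $S=\int_Jk'I^2\,dt\in(0,\infty)$. Since $k'=1$ or $k'=1+k$, in both cases
$$
k'(s)k(t)-k'(t)k(s)=k(t)-k(s).
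$$
Exchanging $x$ and $y$ on the set where $\phi(y)<\phi(x)$, we find
\begin{align}
2\int_\Om k'(\phi)\,b(\phi)\,dm&=\iint\sgn\big(\phi(y)-\phi(x)\big)\,k'(\phi(x))\,k(\phi(y))\,dm(x)\,dm(y)\nonumber\\
&=\iint_{\{\phi(x)<\phi(y)\}}\big(k(\phi(y))-k(\phi(x))\big)\,dm(x)\,dm(y)\label{id}\\
&=\int_Jk'\,a\,(1-a)\,dt=\frac{2S}M .\nonumber
\end{align}
We now use, in this order, $\ell\ge I$, \eqref{len}, the Cauchy--Schwarz inequality, and \eqref{flux} together with \eqref{id}:
\begin{equation}\label{cs}
\begin{split}
S&\le\int_Jk'I\,\ell\,dt=\int_\Om k'(\phi)I(\phi)\sqrt f\,|\nabla\phi|\,dx\\
&\le\Big(\int_\Om\frac{k'(\phi)I(\phi)^2}{b(\phi)}\,|\nabla\phi|^2\,dx\Big)^{\frac12}\Big(\int_\Om k'(\phi)\,b(\phi)\,dm\Big)^{\frac12}=\sqrt{\frac\lambda M}\;S .
\end{split}
\end{equation}
Hence $\lambda\ge M$.

\medskip

\textbf{Step 3: $\lambda\ne M$.} If $\lambda=M$, both inequalities in \eqref{cs} are equalities, so that
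\begin{equation}\label{equal}
\ell=I\ \mbox{ a.e.\ in }J,\qquad I(\phi)\,|\nabla\phi|=M\,b(\phi)\sqrt f\ \mbox{ a.e.\ in }\Om .
\end{equation}
In particular $\nabla\phi\ne0$ a.e. Hence all level sets of $\phi$ are null, and $a$, $b$, $I$ are continuous.

We claim that $0\in J$. Extend $\phi$ by zero, and take a disk $B$ centered on $\p\Om$ such that $f$ has a positive lower bound on $B\cap\Om$. The Poincar\'e inequality $\iint_{B\times B}|\psi_\e(x)-\psi_\e(y)|\,dx\,dy\le C\int_B|\nabla\psi_\e|\,dx$ and \eqref{trunc} give
$$
|B\cap\{\phi>t\}|\;|B\cap\{\phi\le t\}|\le C\ell(t)=CI(t)\quad\mbox{for a.e. }t\in J .
$$
If $0$ were an endpoint of $J$, then as $t\to0$ the right-hand side would tend to $0$ and the left-hand side to $|B\cap\Om|\,|B\setminus\Om|>0$. This proves the claim.

It follows from the claim and \eqref{equal} that, in the part of $\Om$ close to $\p\Om$,
\begin{equation}\label{near}
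|\nabla\phi|\ge\delta>0,\qquad-\Delta\phi=\beta(\phi)|\nabla\phi|^2,\qquad\mbox{where }\ \beta=\frac{kI^2}{Mb^2}\in C^0(J).
\end{equation}
Let $T\in C^2(J)$ solve $T''=\beta T'$, $T(0)=0$, $T'(0)=1$, so that $T'>0$. Testing the equation in \eqref{near} with $T'(\phi)\xi$, $\xi\in C_c^\infty$, shows that $T(\phi)$ is harmonic there.

Let $\Psi$ be a conformal map of the unit disk onto $\Om$, and set $v=\phi\circ\Psi$. The function $T(v)$ is harmonic in an annulus $r_0<|z|<1$ and tends to $0$ as $|z|\to1$. By Schwarz reflection, $T(v)$ and hence $v$ are of class $C^2$ up to the unit circle. Moreover, by \eqref{eqphi},
$$
\int_{|z|=1}\p_rv\,d\sigma=\lim_{r\to1}\int_{\Psi(\{|z|<r\})}\Delta\phi\,dx=0 .
$$
So $\p_rv(\zeta)=0$ at some point $\zeta$ of the circle. As $v$ vanishes on the circle, $\nabla v(\zeta)=0$. By \eqref{near},
$$
\delta\,|\Psi'(r\zeta)|\le|\nabla v(r\zeta)|\le C(1-r)\quad\mbox{for $r$ close to }1 .
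$$
Consequently $\Psi(r\zeta)$ converges to a point $x_0\in\p\Om$, and
\begin{equation}\label{cusp}
|\Psi(r\zeta)-x_0|\le C(1-r)^2 .
\end{equation}

By Definition \ref{def}, near $x_0$ the domain lies in a sector $|\theta|\le\theta_0<\pi$, where $\theta$ is a suitable polar angle at $x_0$. Fix $\gamma>\frac12$ with $\gamma\theta_0<\frac\pi2$. The function $-\log|\Psi^{-1}|$ is bounded and harmonic in $\Om$ near $x_0$, and it tends to zero on $\p\Om$. By the maximum principle, it is bounded there by a multiple of the harmonic function $|x-x_0|^\gamma\cos\gamma\theta$. Taking $x=\Psi(r\zeta)$ and using \eqref{cusp}, we get
$$
1-r\le-\log r\le C(1-r)^{2\gamma}.
$$
Since $2\gamma>1$, this fails as $r\to1$.
\end{proof}

\section{The proof of Theorem \ref{thm}}\label{sec3}

Each assertion corresponds to one choice of $k$ in Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{thm}]
Let $u$ be a weak solution of \eqref{eq}, with $f$ and $m$ as in \eqref{m}. By Remark \ref{reg}, the infimum
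$$
\lambda_1=\rho(1+\hat\nu_1)=\inf_{\phi\in H^1_0(\Om)\setminus\{0\}}\frac{\int_\Om|\nabla\phi|^2\,dx}{\int_\Om(\phi-\langle\phi\rangle)^2\,dm}
$$
is positive and is attained at some $\phi\in C^0(\ov\Om)$. This function solves \eqref{eqphi} with $\lambda=\lambda_1$ and $k(t)=t-\langle\phi\rangle$. Proposition \ref{key} gives $\lambda_1>M\ge\rho$, which is the stated bound on $\hat\nu_1$. In particular, for all $\psi\in H^1_0(\Om)$,
$$
\int_\Om|\nabla\psi|^2\,dx-\rho\int_\Om(\psi-\langle\psi\rangle)^2\,dm\ge\Big(1-\frac\rho{\lambda_1}\Big)\int_\Om|\nabla\psi|^2\,dx .
$$
The linearized operator is thus coercive, and its first eigenvalue is also positive when computed in $L^2(dx)$ or in $L^2(m)$.

Suppose now that $\tilde u\not\equiv u$ is another weak solution. Set $\phi=\tilde u-u$, which is continuous on $\ov\Om$ by Remark \ref{reg}, and $c=\log\langle e^\phi\rangle$. Subtracting the two equations, we find
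$$
-\Delta\phi=\rho f\,(e^{\phi-c}-1),\qquad\int_\Om(e^{\phi-c}-1)\,dm=0 .
$$
Proposition \ref{key} gives $\rho>M$, contrary to the hypothesis.
\end{proof}

\begin{rem}
Some condition on $\p\Om$ is necessary at $\rho=M$, so a boundary argument such as Step 3 cannot be avoided. On the unit disk let
$$
P=\big(z-\tfrac i2\big)\big(1-\tfrac{iz}2\big),\quad Q=\big(z+\tfrac i2\big)\big(1+\tfrac{iz}2\big),\quad R=1+\tfrac{z^2}4,\quad \Psi'=\frac{1-z^2}{R^2}.
$$
Here $1/R$ is the derivative of the convex map $2\arctan(z/2)$, and $\mathrm{Re}\,(R\Psi')>0$. So $\Psi$ is close-to-convex, hence univalent \cite{kap}. Its image $\Om$ is bounded and has two inward cusps. For $s>0$ define
$$
u_s\circ\Psi=2\log\frac{(1+s)|R|^2}{|Q|^2+s|P|^2}.
$$
These functions are distinct, and they belong to $H^1_0(\Om)$ because $|P|=|Q|=|R|$ on the unit circle. Since $P'Q-PQ'=\frac{3i}4(1-z^2)$, the function
$$
-\Delta(u_s\circ\Psi)=\frac{8s\,|P'Q-PQ'|^2}{(|Q|^2+s|P|^2)^2}
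$$
is a constant multiple of $|\Psi'|^2e^{u_s\circ\Psi}$. Its integral is $8\pi$, because $P/Q$ is a M\"obius function of $z+1/z$ and so maps the disk bijectively onto the sphere minus an arc. Thus every $u_s$ solves \eqref{eq} with $h\equiv1$ and $\rho=8\pi$.
\end{rem}

\end{document}
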